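\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\eps\varepsilon
\newcommand{\hop}{\operatorname{hop}}
\newcommand{\cl}{\operatorname{cl}}

\title{A Near-Linear Distance Oracle \\for the Unit Disk Graphs of All Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of $n$ points in the plane defines a weighted unit disk graph for every radius $L$. For one radius, the graph metric has a well-separated pair decomposition (WSPD) of linear size. For all radii together, the best known structure for $(1+\eps)$-approximate distances, called a bounded-leg distance oracle, needs $O(n^2\log n)$ space and about $n^{2.579}$ preprocessing time. We reduce the space to $O(n\log n)$ and the preprocessing time to $n\log^{O(1)}n$, keeping the query time $O(\log\log n)$. The oracle rests on one WSPD that serves all radii, whose size we determine up to a constant factor. For a fixed radius, we also maintain $(1+\eps)$-approximate distances under point insertions, or under point deletions, in polylogarithmic amortized time. The distance computation does not use planarity. It applies to every unweighted bounded-degree graph that has a small WSPD.
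\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ points in the plane. For a radius $L>0$, the graph $G_L$ joins $p,q\in X$ when $|pq|\le L$, by an edge of weight $|pq|$. We write $d_L$ for its shortest-path distance, $d_L(A,B)$ for the smallest distance between two sets, and $D_L(A)$ for the diameter of a set. Two sets of finite diameter form a \emph{$c$-well-separated pair} if
$$d_L(A,B)\ge c\cdot\max\{D_L(A),D_L(B)\}.$$
A \emph{$c$-WSPD} is a collection of such pairs in which any two distinct points of one component lie on opposite sides of some pair. One number per pair then gives all distances within a factor $1+O(1/c)$.

For a single radius, the size of a WSPD is now understood. Gao and Zhang~\cite{GZ} proved the bound $O(n\log n)$ for constant $c$, and Gao~\cite{Gao} recently improved it to $O(n)$. De Berg, Gudmundsson and Wong~\cite{BGW} obtained the tight bound $\Theta(c^2n\log c)$.

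In a wireless network, however, the radius is a design parameter, and nodes join or fail. One new edge can change a quadratic number of distances by a large factor. It is thus not clear that a compact description survives when the graph changes. The standard form of this question is the \emph{bounded-leg} problem: preprocess $X$ so that $d_L(p,q)$ can be approximated for any query $(p,q,L)$. For the factor $1+\eps$, Bose et al.~\cite{Bose} gave an oracle of size $O(n^2\log n)$. Roditty and Segal~\cite{RS} built one in near-cubic time. Chan and Skrepetos~\cite{CS} lowered the time to about $n^{2.579}$, with the same space and query time $O(\log\log n)$. To our knowledge, no oracle of subquadratic size was known.

\paragraph{New Results.}
Our main theorem makes both the space and the preprocessing time near-linear. Throughout, $0<\eps<1$, and a $(1+\eps)$-approximation of $x$ is a value in $[x,(1+\eps)x]$.

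\begin{theorem}\label{thm:leg}
For $n$ points in the plane, one can build in expected time $n(\eps^{-1}\log n)^{O(1)}$ a data structure of size $\eps^{-O(1)}n\log n$ that answers a query $(p,q,L)$ in time $O(\log\log n+\log(1/\eps))$. With high probability, it returns a $(1+\eps)$-approximation of $d_L(p,q)$ for every query.
\end{theorem}

We assume that the grid cell containing a point can be computed and hashed in constant time. If hashing of cell names is not available, binary search adds $O(\log n)$ to the query time for fixed $\eps$.

The second result is for a changing point set. We call an update sequence \emph{monotone} if it consists only of insertions or only of deletions. Update sequences are always fixed in advance, that is, independent of our random choices, but they are revealed online.

\begin{theorem}\label{thm:dyn}
Consider a monotone sequence of point updates involving at most $n$ points in the plane. In total expected time $n(\eps^{-1}\log n)^{O(1)}$, one can maintain a structure that returns a $(1+\eps)$-approximation of $d_1(p,q)$ for the current point set in time $O(\log^2(n/\eps))$. With high probability all answers are correct.
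\end{theorem}

The space bound in Theorem~\ref{thm:leg} comes from a WSPD for all radii. A \emph{growing set} $A$ gives a subset $A(L)\subseteq X$ for each radius, with $A(L)\subseteq A(L')$ for $L\le L'$. An \emph{all-radii $c$-WSPD} is a collection of pairs of growing sets, each \emph{in use} during an interval of radii. For every $L$, the pairs $(A(L),B(L))$ in use, ignoring those with an empty side, must form a $c$-WSPD of $G_L$.

\begin{theorem}\label{thm:wspd}
For $c>1$, every set of $n$ points in the plane has an all-radii $c$-WSPD with $O(c^2n\log n)$ pairs. For every sufficiently large $c$ and every $n\ge c^3$, some set of $n$ points requires $\Omega(c^2n\log n)$ pairs.
\end{theorem}

So the logarithm that was removed for one radius is necessary for all radii. The time bounds come from a theorem on general graphs. For an unweighted graph $H$, define
$$\Phi(H)=\max_{r\ge1}\ \frac{|\{(u,v): d_H(u,v)\le r\}|}{r^2}.$$
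For a monotone sequence of edge updates, $H^*$ denotes the version of $H$ with the most edges.

\begin{theorem}\label{thm:general}
Let $H$ be an unweighted graph with $n$ vertices and maximum degree at most $\Delta$. There is a structure that returns $(1+\eps)$-approximate distances in time $O(\log^2n)$, all correct with high probability, with the following bounds.
\begin{enumerate}
\item[(a)] Under a monotone sequence of edge updates, it can be maintained in total expected time $\Delta\,\Phi(H^*)(\eps^{-1}\log n)^{O(1)}$.
\item[(b)] There is an $s=(\eps^{-1}\log n)^{O(1)}$ such that, if a static graph $H$ has an $s$-WSPD of size $W$, the structure can be built in expected time $\Delta(n+W)(\eps^{-1}\log n)^{O(1)}$. The WSPD is not part of the input.
\end{enumerate}
\end{theorem}

If every ball of radius $r\ge1$ has $O(r^k)$ vertices, for a constant $k\ge2$, then $\Phi=O(n^{2-2/k})$. This is the WSPD bound of~\cite{GZ} for unit ball graphs in dimension $k\ge3$. For $k=2$, the bounded-growth model of road networks~\cite{BFS}, the total time in (a) is near-linear.

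The algorithms are Monte Carlo, and we have not optimized the exponents of $\log n$ and $1/\eps$. We do not handle mixed sequences of insertions and deletions. The lower bound in Theorem~\ref{thm:wspd} concerns WSPDs, not arbitrary data structures.

\paragraph{Related Work}
Callahan and Kosaraju~\cite{CK} showed that $n$ points in the Euclidean plane have a $c$-WSPD of size $O(c^2n)$, computable in time $O(n\log n+c^2n)$. Har-Peled, Raichel and Robson~\cite{HRR} gave a polynomial-time construction for any metric that is optimal up to constants in the size and the separation. Gudmundsson and Wong~\cite{GW} obtained WSPDs and oracles for low-density graphs. For one static unit disk graph, a $(1+\eps)$-oracle with near-linear preprocessing is known~\cite{CS}; it relies on planar separators. Bounded-leg oracles for general graphs are studied in~\cite{RS,DP}. For disk graphs, a $(1+\eps)$-spanner can be maintained dynamically~\cite{BHRVW}. Planar graphs have a fully dynamic $(1+\eps)$-oracle with $n^{o(1)}$ time per operation~\cite{FGPP}, but passing from a unit disk graph to a planar spanner loses a constant factor.

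We borrow several ideas. Counting pairs of connected clusters by area is due to Gao and Zhang~\cite{GZ}. Lemma~\ref{lem:short} is a version of the additive all-pairs algorithm of Dor, Halperin and Zwick~\cite{DHZ}, maintained in the style of monotone Even--Shiloach trees~\cite{ES,HKN}. Dory et al.~\cite{DFNV} gave a closely related decremental algorithm. We need a form that pays only for nearby pairs, so we prove it in full. Sampling centers for each distance scale appears in~\cite{RZ}, and computing each scale from smaller ones appears in~\cite{Ber}. Our point is that additive errors are affordable at every scale. Each scale then costs only as much as its nearby pairs of centers, and the area argument bounds their number for all times at once.

\paragraph{AI Disclosure} This note and its proofs were produced by the AI model Claude.

\section{$\Omega(n\log n)$ Size for All Radii}\label{sec:lower}

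We prove the lower bound in Theorem~\ref{thm:wspd}. The example is a set of parallel rows, joined by rungs that become denser as the radius grows.

Assume $c>12$. Let $m=\Theta(\sqrt n)$ be a power of two and put $R_t=m/2^t$. Let $T$ be the largest index with $R_T\ge c$. Since $n\ge c^3$ and $c$ is large, $T=\Theta(\log n)$. Put $L_t=1+t/(10T)$ for $0\le t\le T$.

The \emph{row points} are $(x,3a)$ for integers $0\le x\le m$ and $0\le a<m$. For each multiple $x$ of $R_T$ in $[0,m]$, let $t$ be the least index for which $R_t$ divides $x$. Add the points $(x,3a+1)$ and $(x,3a+1+L_t)$ for $0\le a<m-1$. We choose $m$ so that there are at most $n$ points, and pad with distant isolated points.

At radius $L_t$, each row is a path. Consecutive rows are joined by a rung of length $3$ at every multiple of $R_t$. All other added points are leaves attached to the rows.

Call two distinct row points a \emph{$t$-target} if they are at Euclidean distance at most $R_t$, and both $x$-coordinates are at least $R_t/4$ from every multiple of $R_t$. There are $\Omega(m^2R_t^2)$ such targets. Each has graph distance at most $3R_t$ at radius $L_t$. Give each $t$-target the weight $c^2/R_t^2$. The total weight over all $t$ is $\Omega(c^2n\log n)$.

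Suppose a pair $(A,B)$ is in use at radius $L_t$ and covers a $t$-target. Then $A(L_t)$ and $B(L_t)$ have diameter at most $3R_t/c<R_t/4$, so neither reaches a rung. Each lies in one row and its leaves, and has at most $3(6R_t/c+1)\le21R_t/c$ points. Let $t^*$ be the last index at which the pair covers a target. As the sets only grow, they have at most $21R_{t^*}/c$ points at all earlier radii as well. The weight covered by the pair is therefore at most
$$\sum_{t\le t^*}\left(\frac{21R_{t^*}}{c}\right)^2\frac{c^2}{R_t^2}=O(1).$$
Every $t$-target must be covered at radius $L_t$, so $\Omega(c^2n\log n)$ pairs are needed.

\section{A WSPD for All Radii}

We first replace all the graphs $G_L$ by unweighted graphs of bounded density and linear total size. We then cluster these graphs as their edges appear.

\subsection{Cell Graphs}

Fix $0<\sigma\le1/8$. \emph{Phase $i$}, for an integer $i$, consists of the radii in $[2^i,2^{i+1})$. When working in one phase we scale lengths by $2^{-i}$, so that $1\le L<2$. A \emph{cell} is a square of the grid of side $\sigma$. Points in one cell are adjacent in $G_L$.

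We use the Yao graph~\cite{Yao}. Divide the plane around each $p\in X$ into $\lceil2\pi/\sigma\rceil$ equal cones, and join $p$ to a nearest point in each cone. This takes time $O(\sigma^{-1}n\log n)$~\cite{CHT}. If $r$ is the neighbor of $p$ in the cone containing $q$, then $|pr|\le|pq|$ and $|rq|\le|pq|-(1-\sigma)|pr|$. By induction on $|pq|$, the Yao graph has a path from $p$ to $q$ of length at most $|pq|/(1-\sigma)$, with no edge longer than $|pq|$.

A \emph{link} is a pair of distinct nonempty cells. It is \emph{legal} if the two cells contain the ends of an edge of $G_L$. It is \emph{required} if the cell centers are within distance $1/2$, or if the cells contain the ends of a Yao edge with length in $(1/8,L]$. Required links are legal.

A set of nonempty cells and legal links between them defines an unweighted \emph{cell graph} $Q$. It has a vertex at the center of each cell. A link with centers $z,z'$ becomes a path of $\lceil|zz'|/\sigma\rceil+3$ equal edges along the segment $zz'$. Edges have Euclidean length at most $\sigma$, and degrees are $O(\sigma^{-2})$. Each cell has $O(\sigma^{-2})$ links, each of length at most $3$ and with $O(1/\sigma)$ vertices. Hence, for some $\lambda=O(\sigma^{-5})$,
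\begin{equation}\label{eq:density}
\text{a disk of radius $r\sigma$, $r\ge1$, contains at most $\lambda r^2$ vertices of $Q$.}
\end{equation}
We write $\hop$ for distance in $Q$. For points of $X$, it means the distance between their cells.

\begin{lemma}\label{lem:cell}
If $Q$ contains the cells of $p$ and $q$, then $d_L(p,q)\le\sigma(\hop(p,q)+2)$. If $p,q$ lie in one component of $G_L$, and $Q$ contains all cells and required links of this component, then
$$\sigma\hop(p,q)\le(1+O(\sigma))\,d_L(p,q)+O(\sigma).$$
\end{lemma}

\begin{proof}
A legal link with centers $z,z'$ is witnessed by an edge of length at most $|zz'|+\sqrt2\sigma$. Reaching this edge inside its first cell costs at most $\sqrt2\sigma$. The sum is at most $\sigma$ times the number of edges in the link. A final move inside the cell of $q$ costs less than $2\sigma$. This proves the first bound.

For the second, replace each edge of a shortest path by a Yao path. We get a walk of length $\ell\le d_L(p,q)/(1-\sigma)$ whose edges have length at most $L$. Each edge longer than $1/8$ forms a piece by itself. Cut each maximal run of the other edges greedily into pieces with length in $(1/8,1/4]$ and one shorter remainder. There are $O(\ell+1)$ pieces. The ends of each piece lie in one cell or in the cells of a required link. For that link, $\sigma$ times the number of edges exceeds the length of the piece by at most $6\sigma$.
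\end{proof}

Call a component of $G_L$ \emph{large} if its Euclidean diameter exceeds $L$. In any other component, $d_L$ is the Euclidean distance.

\begin{lemma}\label{lem:phases}
In time $\sigma^{-O(1)}n\log n$, one can compute graphs $Q_i$ of total size $N=\sigma^{-O(1)}n$, with a radius attached to each edge, with the following property. For every $L$ in phase $i$, the edges of $Q_i$ with radius at most $L$ form, apart from isolated vertices, a cell graph that contains all cells and required links of every large component of $G_L$.
\end{lemma}

\begin{proof}
We use unscaled lengths. Compute a Euclidean $2$-WSPD with $O(n)$ pairs. For each pair $(A,B)$, pick $a\in A$ and $b\in B$. For each of the $O(1)$ phases with $2^{i-2}\le|ab|\le2^{i+3}$, \emph{keep} all nonempty cells of that phase within distance $2^{i+1}$ of $a$ or $b$. This keeps $O(n/\sigma^2)$ cells in total. They are found by orthogonal range emptiness queries.

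Let $p$ lie in a large component for some $L$ in phase $i$. The component has a point farther than $2^{i-1}$ from $p$. The first such point $q$ along a path from $p$ has $2^{i-1}<|pq|<2^{i+2}$. Take the Euclidean pair with, say, $p\in A$ and $q\in B$. Then $|ab|$ is within a factor $2$ of $|pq|$, and $|pa|\le|pq|/2$. So the cell of $p$ is kept.

Let $Q_i$ consist of the kept cells of phase $i$ and all links between them that become required during the phase. The edges of a link get the first radius of the phase at which it is required. Each kept cell has $O(\sigma^{-2})$ links, and each Yao edge is examined in $O(1)$ phases. The size and time bounds follow.
\end{proof}

From now on we view $Q_i$ as a graph with a fixed vertex set whose edges are inserted in order of radius. It satisfies~\eqref{eq:density}.

\subsection{Algorithm}\label{sec:clusters}

For every $Q_i$ and every level $j\ge0$ with $2^j\le N$, we form disjoint vertex sets called \emph{cores}. At level $0$ each vertex is a core. At a level $j\ge1$, all vertices are initially \emph{free}. A \emph{free component} is a component of the graph induced by the free vertices. Whenever an insertion creates a free component with at least $2^j$ vertices, that component becomes a core and its vertices stop being free. Thus free components have fewer than $2^j$ vertices. A core is connected and has at least $2^j$ and fewer than $2^{j+1}$ vertices. We pick one of them as its \emph{center}.

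Each core has a \emph{cluster}. A vertex \emph{joins} a cluster at the first moment when it belongs to a core, or when its free component has an edge to a core. It joins the cluster of that core and never leaves, even if it later becomes part of another core. Since distances only decrease, two properties hold at all times.
\begin{enumerate}
\item[(P1)] A vertex that has joined a level-$j$ cluster is within $3\cdot2^j$ hops of its center.
\item[(P2)] A vertex whose component has at least $2^j$ vertices has joined a level-$j$ cluster.
\end{enumerate}
With union--find, all cores, clusters and joining radii are computed in time $O(N\log^2N)$.

Let $K\ge64$ be an integer. Two distinct level-$j$ cores of $Q_i$, formed at any times, are a \emph{candidate pair} if their centers are at Euclidean distance at most $K2^j\sigma$. In particular this holds if the centers are ever within $K2^j$ hops.

\subsection{Size of the WSPD}

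\begin{lemma}\label{lem:count}
There are $O(\lambda K^2N\log N)$ candidate pairs over all phases and levels.
\end{lemma}

\begin{proof}
Level $j$ has at most $N/2^j$ cores over all phases. The partners of one core are disjoint sets of at least $2^j$ vertices, inside a disk of radius $(K+2)2^j\sigma$. By~\eqref{eq:density}, there are at most $\lambda(K+2)^22^j$ of them. So each level has $O(\lambda K^2N)$ pairs.
\end{proof}

The candidate pairs can be listed in time $O(\lambda K^2N\log^2N)$ by sorting the centers into a grid.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:wspd}]
Let $\sigma$ be a small constant, so that $\lambda=O(1)$ and $N=O(n)$. Let $K$ be a sufficiently large constant multiple of $\lceil c\rceil$. We use pairs of two kinds.

First, take a Euclidean $K$-WSPD. A pair is in use once $L$ is at least the Euclidean diameter of both sides. Its sides are then cliques, so it is well separated in $G_L$. These $O(K^2n)$ pairs cover all $p,q$ with $|pq|\le KL$.

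Second, each cluster defines a growing set: the points in the cells whose centers have joined it. A level-$j$ candidate pair is in use at those radii of its phase for which the hop distance of the two centers is in $[K2^j/4,K2^j]$. These radii form an interval.

Consider such a pair while it is in use. By (P1) and Lemma~\ref{lem:cell}, each side has diameter at most $8\sigma2^j$. Points $p,q$ on opposite sides have $(K/4-6)2^j\le\hop(p,q)<\infty$. Their component of $G_L$ is large, since otherwise their component of $Q_i$ would have $O(1)$ vertices by~\eqref{eq:density}. Lemma~\ref{lem:cell} now gives $d_L(p,q)=\Omega(K\sigma2^j)$, which is at least $8c\sigma2^j$. So the pair is well separated.

Finally, let $p,q$ lie in one component with $|pq|>KL$. By Lemmas~\ref{lem:cell} and~\ref{lem:phases}, $K\le\hop(p,q)<\infty$. Choose $j\ge0$ with $\frac38K2^j\le\hop(p,q)<\frac34K2^j$. By (P2), both cells have joined level-$j$ clusters. By (P1), the hop distance of their centers differs from $\hop(p,q)$ by at most $6\cdot2^j$, so it lies in $[K2^j/4,K2^j]$. Thus a pair in use covers $p,q$. Lemma~\ref{lem:count} gives the size bound.
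\end{proof}

\section{Computing and Maintaining the Distances}

We now prove Theorem~\ref{thm:general} and derive Theorem~\ref{thm:dyn}. In the first two subsections, and in the proof of Theorem~\ref{thm:general}, $n\ge2$ is the number of vertices of an unweighted graph. Put $g=\lceil\log_2n\rceil$ and $\alpha=2g$, and let $\gamma$ be a sufficiently large constant.

\subsection{Short Distances}

A search from one vertex pays for all the edges near it, and these can far outnumber the vertices near it. The next lemma avoids this cost in exchange for an additive error.

\begin{lemma}\label{lem:short}
Let $F$ be an unweighted graph on at most $n$ vertices under a monotone sequence of edge updates, and let $h\ge1$ be an integer. Let $M$ be the number of ordered pairs $(u,v)$ with $d_{F^*}(u,v)\le h+1$. In total expected time $O(Mh\log^3n)$, one can maintain values $\delta(u,v)\in\{0,\dots,h,\infty\}$, storing only the finite ones, such that:
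\begin{enumerate}
\item[(i)] the values only decrease under insertions and only increase under deletions;
\item[(ii)] $\delta(u,v)\ge d_F(u,v)$ after every update;
\item[(iii)] with high probability, after every update $\delta(u,v)\le d_F(u,v)+\alpha$ whenever the right side is at most $h$.
\end{enumerate}
If all degrees are at most $\Delta$, one can replace $\alpha$ by $0$ at the cost of a factor $\Delta$ in the time.
\end{lemma}

\begin{proof}
Each vertex $u$ independently draws a \emph{budget} $b(u)\in\{1,2,4,\dots,2^g\}$ with
$$\Pr[b(u)\ge2^k]=\min\{1,\gamma g/2^k\}\qquad(0\le k\le g).$$
Its expectation is $O(\log^2n)$. The \emph{class} $\cl(v)$ is the least power of two that is at least $\max\{1,\deg v\}$. A \emph{helper} of $v$ is a neighbor $w$ with $b(w)\ge\cl(v)$. A non-isolated vertex has more than $\cl(v)/2$ neighbors, so it lacks a helper with probability at most $e^{-\gamma g/2}$. There are at most $n^2$ updates. So with high probability every non-isolated vertex has a helper at all times, and we assume this when proving (iii).

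We fix $\delta(u,u)=0$. For $u\ne v$, the pair $(u,v)$ has the following \emph{options}:
\begin{enumerate}
\item[(A)] if $\cl(v)\le b(u)$, the pair $(u,x)$ for every neighbor $x$ of $v$;
\item[(B)] the pair $(w,u)$ for every helper $w$ of $v$.
\end{enumerate}
Every option $y$ of a pair $z$ satisfies
\begin{equation}\label{eq:low}
d_F(z)\le d_F(y)+1.
\end{equation}
Put $U(u,v)=d_F(u,v)+2(g-\log_2b(u))$, which is at most $d_F(u,v)+\alpha$. We claim that every pair $z=(u,v)$ with $0<d_F(z)<\infty$ has an option $y$ with
\begin{equation}\label{eq:up}
U(y)+1\le U(z).
\end{equation}
If $\cl(v)\le b(u)$, use (A) with the predecessor of $v$ on a shortest path from $u$. Otherwise use (B) with any helper $w$. Then $b(w)\ge2b(u)$ and $d_F(w,u)\le d_F(u,v)+1$, which gives~\eqref{eq:up}.

Let $\mu(z)$ be one plus the least value of an option of $z$. Replace it by $\infty$ if it exceeds $h$ or if there is no option.

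\emph{Insertions.} All off-diagonal values start at $\infty$. After each update, repeatedly set $\delta(z)=\mu(z)$ for pairs with $\mu(z)<\delta(z)$. By~\eqref{eq:low}, the inequality $\delta\ge d_F$ is preserved. When the process stops, $\delta\le\mu$. Induction on $U(z)$, using~\eqref{eq:up}, shows that $\delta(z)\le U(z)$ whenever $U(z)\le h$.

\emph{Deletions.} Initialize by inserting all edges and then lowering the values as above. After each deletion, repeatedly set $\delta(z)=\mu(z)$ for pairs with $\mu(z)>\delta(z)$. The statement ``$\delta(z)\le U(z)$ whenever $U(z)\le h$'' survives a deletion, because $U$ only increases. It survives each assignment by~\eqref{eq:up}. When the process stops, $\delta\ge\mu$. Induction on the value $\delta(z)$, using~\eqref{eq:low}, shows that $\delta\ge d_F$. This proves (i)--(iii) in both cases.

\emph{Running time.} Call an option of a pair \emph{live} while it exists and has finite value. We store only live options, in one heap for each pair, with back pointers. By monotonicity, each option is live during a single interval of time, and its value changes $O(h)$ times. So it costs $O(h\log n)$.

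A pair $(u,v)$ that ever has a live option satisfies $d_{F^*}(u,v)\le h+1$. There are at most $M$ such pairs, and this set of $M$ pairs does not depend on the budgets. The neighborhoods of $v$ over time are nested. Hence $(u,v)$ has at most $b(u)$ options of type (A) over the whole sequence. For the same reason, all helpers of $v$ while $\cl(v)=2^k$ lie in one fixed set of at most $2^k$ vertices, so their expected number is at most $\gamma g$. The expected number of options that are ever live is thus $O(M\log^2n)$.

It remains to find the options when they become live or cease to be live. For each vertex $x$ we keep four lists in balanced search trees:
\begin{itemize}
\item its neighbors, sorted by class;
\item the vertices of which it is a helper;
\item the pairs $(u,x)$ of finite value, sorted by $b(u)$;
\item the pairs $(x,u)$ of finite value.
\end{itemize}
When a value becomes finite, the first two lists report the options it creates. When an edge is inserted or deleted, or the class of one of its ends changes, the last two lists report the affected options. Each report takes time $O(\log n)$ plus $O(\log n)$ per option. A vertex changes class $O(\log n)$ times, and $F^*$ has at most $M$ edges. The total expected time is therefore $O(Mh\log^3n)$.

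For the last statement, always allow the options (A), omit the options (B), and take $U=d_F$. Each pair then has at most $\Delta$ options.
\end{proof}

\subsection{Algorithm}

Let $d$ be the current distance in the graph $H$. Set
$$\eta=\frac{\eps}{100g},\qquad \beta=\left\lceil\frac{20(\alpha+1)}{\eta}\right\rceil,\qquad h=\beta^2,\qquad \ell_j=\beta^j.$$
Let $J\le g$ be the least integer with $\ell_J\ge n$. Note that $(2j+1)\eta\le0.03\eps$ for all $j\le J$. We use fixed sets $V(H)=V_0\supseteq V_1\supseteq\dots\supseteq V_J$, chosen in Section~\ref{sec:time}, that satisfy the following at all times.
\begin{enumerate}
\item[(C)] For $j\ge1$, a vertex whose component has at least $\eta\ell_j/4$ vertices is within distance $\eta\ell_j/4$ of $V_j$.
\end{enumerate}

We maintain unweighted graphs $H_j$ on $V_j$, starting with $H_0=H$. Apply Lemma~\ref{lem:short} to $H_j$, with fresh budgets, to obtain values $\delta_j$. At level $0$ use the version without additive error. Two distinct vertices $u,v\in V_{j+1}$ are adjacent in $H_{j+1}$ if $\delta_j(u,v)\le\beta$ or $\delta_j(v,u)\le\beta$. For each $u\in V_j$ we also keep the list of its \emph{parents}, the vertices $w\in V_{j+1}$ with $\delta_j(u,w)\le\beta$.

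After an update of $H$, the levels are processed in increasing order. By Lemma~\ref{lem:short}(i), each $H_j$ undergoes a monotone sequence of updates. This sequence is independent of the budgets at level $j$, so the lemma applies.

\begin{lemma}\label{lem:level}
For all $u,v\in V_j$, we have $d(u,v)\le\ell_j\delta_j(u,v)$. If \textup{(C)} holds and Lemma~\ref{lem:short}\textup{(iii)} holds at every level, then also
\begin{equation}\label{eq:level}
\delta_j(u,v)\le\frac{d(u,v)}{(1-(2j+1)\eta)\,\ell_j}+1+\alpha
\end{equation}
whenever the right side is at most $h$.
\end{lemma}

\begin{proof}
We use induction on $j$. Both claims hold for $j=0$. Let $j\ge1$. By the first claim at level $j-1$, adjacent vertices of $H_j$ are within distance $\beta\ell_{j-1}=\ell_j$. With Lemma~\ref{lem:short}(ii), this gives the first claim at level $j$.

Next, distinct $u,v\in V_j$ with $d(u,v)\le(1-2j\eta)\ell_j$ are adjacent in $H_j$. Indeed, the right side of~\eqref{eq:level} at level $j-1$ is at most
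$$\beta\,\frac{1-2j\eta}{1-(2j-1)\eta}+1+\alpha\le\beta(1-\eta)+1+\alpha\le\beta.$$
Now let $u,v\in V_j$ be at a larger finite distance. Cut a shortest path between them into pieces of length $t=\lceil(1-(2j+1)\eta)\ell_j\rceil$, the last possibly shorter. By (C), each cut point is within $\eta\ell_j/4$ of a vertex of $V_j$. Consecutive such vertices are at distance at most $t+\eta\ell_j/2\le(1-2j\eta)\ell_j$, so they are equal or adjacent in $H_j$. In all cases $d_{H_j}(u,v)\le d(u,v)/t+1$. Lemma~\ref{lem:short}(iii) then gives~\eqref{eq:level}.
\end{proof}

To answer a query $(u,v)$, put $u_0=u$ and $v_0=v$, and proceed through $j=0,1,\dots,J$. If $\delta_j(u_j,v_j)$ is finite, return it when $j=0$, and return $\ell_j(\delta_j(u_j,v_j)+4)$ when $j\ge1$. Otherwise let $u_{j+1}$ and $v_{j+1}$ be any parents of $u_j$ and $v_j$. If a parent is missing, or if $j=J$, return $\infty$. The query takes time $O(\log^2n)$.

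We have $d(u,u_j)\le\ell_1+\dots+\ell_j\le2\ell_j$, and likewise for $v$. So the answer is never less than $d(u,v)$. For the upper bound, assume that $d(u,v)$ is finite.

Suppose $\delta_j(u_j,v_j)=\infty$. Then the right side of~\eqref{eq:level} exceeds $h$. Hence $d(u_j,v_j)\ge h\ell_j/2$, which forces $j<J$, and
\begin{equation}\label{eq:far}
d(u,v)\ge h\ell_j/2-4\ell_j\ge\beta\ell_{j+1}/4.
\end{equation}
By (C), some $w\in V_{j+1}$ has $d(u_j,w)\le\eta\ell_{j+1}/4$. By~\eqref{eq:level}, $\delta_j(u_j,w)\le\eta\beta/3+1+\alpha\le\beta$. So $u_j$ has a parent, and so does $v_j$. The query therefore stops at some level $j$ with a finite value.

If $j=0$, the answer is exact. If $j\ge1$, then~\eqref{eq:level} holds for $(u_j,v_j)$; when its right side exceeds $h$, this is because the left side is at most $h$. By~\eqref{eq:far} at the previous level, $\ell_j\le4d(u,v)/\beta$. The answer is thus at most
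$$\frac{d(u,v)+4\ell_j}{1-0.03\eps}+(\alpha+5)\ell_j\le(1+0.04\eps)\,d(u,v)+\frac{4(\alpha+10)}{\beta}\,d(u,v)\le(1+\eps)\,d(u,v).$$

\subsection{Running Time}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $M_j$ count the ordered pairs in $V_j$ that are within distance $(h+1)\ell_j$ in $H^*$. An edge of $H_j$ always joins vertices within distance $\ell_j$ in $H^*$. By Lemma~\ref{lem:short}, the expected total time is $O(\Delta h\log^3n)\sum_j\mathbb E[M_j]$. It remains to choose the sets $V_j$.

(a) Each vertex draws one uniform number in $[0,1]$. For $j\ge1$, it belongs to $V_j$ if this number is at most $\pi_j=\min\{1,\gamma g/(\eta\ell_j)\}$. Put $\pi_0=1$. A vertex as in (C) has at least $\eta\ell_j/4$ vertices within distance $\eta\ell_j/4$. All of them miss $V_j$ with probability at most $e^{-\gamma g/4}$. A union bound over vertices, levels and updates gives (C). Since $\Phi(H^*)\ge n$,
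$$\mathbb E[M_j]\le n+\pi_j^2\,(h+1)^2\ell_j^2\,\Phi(H^*)\le n+\left(\frac{\gamma g(h+1)}{\eta}\right)^2\Phi(H^*)=\Phi(H^*)(\eps^{-1}\log n)^{O(1)}.$$

(b) We choose $V_{j+1}$ after computing $\delta_j$. Scan $V_j$, and select $v$ unless some previously selected $w$ has $\delta_j(w,v)\le\eta\beta/8$. Every vertex is then within distance $\eta(\ell_1+\dots+\ell_{j+1})/8\le\eta\ell_{j+1}/4$ of $V_{j+1}$, so (C) holds. If $d(w,v)\le\eta\ell_{j+1}/20$, then~\eqref{eq:level} gives $\delta_j(w,v)\le\eta\beta/19+1+\alpha\le\eta\beta/8$. So for every $j$, distinct vertices of $V_j$ are more than $\eta\ell_j/20$ apart.

Take $s=20(h+1)/\eta$. Consider a pair of an $s$-WSPD that covers two vertices of $V_j$ at distance at most $(h+1)\ell_j$. Its sides have diameter at most $\eta\ell_j/20$, so each contains only one vertex of $V_j$. Therefore $M_j\le n+2W$. This bound relies on Lemma~\ref{lem:short}(iii). But $M_j\le n^2$ always, so for large $\gamma$ the failure event adds only $O(1)$ to $\mathbb E[M_j]$.
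\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Take $L=1$ and $\sigma$ a small constant multiple of $\eps$. Let $Q$ be the cell graph with all legal links. For every two nonempty cells with centers within distance $3$, we maintain their closest pair of points. This takes polylogarithmic amortized time per update by Chan's bichromatic closest pair structure~\cite{Chan}, and each point takes part in $O(\sigma^{-2})$ such structures. We thus learn when a link becomes legal or stops being legal.

The graph $Q$ undergoes a monotone sequence of edge updates on $N=\sigma^{-O(1)}n$ vertices. Vertices not yet created are treated as isolated, and they draw their random numbers when first used. A ball of $r$ hops lies in a disk of radius $r\sigma$, so $\Phi(Q^*)\le\lambda N$ by~\eqref{eq:density}. Apply Theorem~\ref{thm:general}(a) with accuracy $\sigma$.

For a query with $|pq|\le1$, return $|pq|$. Otherwise return $\sigma(x+2)$, where $x$ is the estimate of $\hop(p,q)$. In this case $d_1(p,q)>1$, so Lemma~\ref{lem:cell} shows that the answer is a $(1+O(\sigma))$-approximation.
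\end{proof}

\section{The Bounded-Leg Oracle}

We prove Theorem~\ref{thm:leg} by attaching distances to the candidate pairs. Let $K\ge64$ be an integer of order $1/\eps$, with a sufficiently large constant factor, and let $\sigma=1/(K+2)$. Build the graphs $Q_i$, the clusters and the candidate pairs.

\paragraph{Preprocessing.}
Consider a level-$j$ candidate pair of $Q_i$ with centers $z,z'$. For each $a\in\{1,\dots,K\}$ we store a radius $\tau_a$, possibly $\infty$, such that for all $L$ in phase $i$,
\begin{equation}\label{eq:tau}
L\ge\tau_a\ \Rightarrow\ \hop(z,z')\le a2^j,\qquad\qquad L<\tau_a\ \Rightarrow\ \hop(z,z')>\frac{a2^j}{1+1/K}.
\end{equation}

To find these radii, apply Theorem~\ref{thm:general}(a), with accuracy $1/K$, to the disjoint union of the $Q_i$. Insert the edges in order of radius. As before, $\Phi\le\lambda N$. List the first radius of phase $i$ and the radii at which $Q_i$ changes. Binary search finds a listed radius where the estimate of $\hop(z,z')$ is at most $a2^j$, while at the preceding listed radius it is larger. Here we regard the estimate as too large before the phase, and as small enough at $\infty$. The true distance never increases, so this radius satisfies~\eqref{eq:tau}.

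We perform all binary searches in parallel. One run through the insertion sequence answers one probe for every search, so $O(\log N)$ runs suffice. By Lemma~\ref{lem:count}, the expected time is $n(\eps^{-1}\log n)^{O(1)}$. Finally, replace $\tau_a$ by $\min_{a'\le a}\tau_{a'}$. This preserves~\eqref{eq:tau} and makes the list monotone.

We retain three things: the kept cells; the cluster and joining radius of each kept cell at each level; and the candidate pairs with their lists. Cells and pairs are stored in static hash tables with constant lookup time~\cite{FKS}. The size is $O(\lambda K^3N\log N)=\eps^{-O(1)}n\log n$.

\paragraph{Queries.}
Given $(p,q,L)$, return $|pq|$ if $|pq|\le L$. Otherwise find the phase $i$ of $L$ and the two cells. If one of them is not kept, return $\infty$; this is correct by Lemma~\ref{lem:phases}. Let $x=\hop(p,q)$ at radius $L$. Since $d_L(p,q)>2^i$, Lemma~\ref{lem:cell} gives $x\ge1/\sigma-2=K$.

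Call level $j$ \emph{far} if both cells have joined level-$j$ clusters by radius $L$, the clusters are distinct, and they either are not a candidate pair or have $\tau_K>L$. This can be tested in constant time. Declare level $-1$ far. The first level with $2^j>N$ has no clusters and is not far. By binary search, in time $O(\log\log N)$, find $j$ such that level $j-1$ is far and level $j$ is not.

If the two cells have joined the clusters of a level-$j$ candidate pair with $\tau_K\le L$, find the least $a$ with $\tau_a\le L$ by binary search, and return
$$2^i\sigma\bigl((a+6)2^j+2\bigr).$$
Otherwise return $\infty$. The query time is $O(\log\log n+\log(1/\eps))$.

\paragraph{Correctness.}
If we return a finite value, then $x\le(a+6)2^j$ by (P1) and~\eqref{eq:tau}. By Lemma~\ref{lem:cell}, the answer is at least $d_L(p,q)$.

Now let $d_L(p,q)$ be finite. Then $x$ is finite by Lemmas~\ref{lem:cell} and~\ref{lem:phases}. We claim that $x\ge K2^j/4$. This is clear for $j=0$. For $j\ge1$, level $j-1$ is far, so its two centers are more than $(K-1)2^{j-1}$ hops apart. By (P1), $x>(K-7)2^{j-1}\ge K2^j/4$.

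In particular $x>6\cdot2^j$. By (P2) both cells have joined level-$j$ clusters, and by (P1) these clusters are distinct. Since level $j$ is not far, they form a candidate pair with $\tau_K\le L$, and we return a finite value. By the minimality of $a$, together with~\eqref{eq:tau} and (P1),
$$(a-1)2^j\le(1+1/K)(x+6\cdot2^j).$$
Hence $(a+6)2^j\le(1+1/K)x+14\cdot2^j\le(1+O(1/K))x$. By Lemma~\ref{lem:cell} and $d_L(p,q)>2^i$, the answer is at most $(1+O(1/K))\,d_L(p,q)\le(1+\eps)\,d_L(p,q)$. This completes the proof of Theorem~\ref{thm:leg}. \qed

\end{document}
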